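\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\bigskip}
\begin{document}

\begin{center}
{\Large\bf On the Matricial Stability of Extensions of Abelian Groups by the Integers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} Let $G$ be the ascending HNN extension of $\Z$ or $\Z^2$ by a hyperbolic matrix. We show that $G$ is stable in the operator norm if and only if $H^2(G;\mathbb Q)=0$. In particular the Baumslag--Solitar groups $BS(1,n)$, $|n|\ge2$, are stable. The proof uses Rohlin towers. It also gives stability of the lamplighter groups, and it determines the rate of stability of $BS(1,n)$ up to an iterated logarithm.
\end{quote}

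\bigskip

Suppose that unitary matrices nearly satisfy the relations of a group $G$ in the operator norm. We ask whether they must be close, uniformly in their size, to matrices which satisfy the relations exactly. An {\em asymptotic representation} of $G$ is a sequence of maps $\pi_\nu:G\to U(k_\nu)$ with $\|\pi_\nu(gh)-\pi_\nu(g)\pi_\nu(h)\|\to0$ for all $g,h$. Call it {\em correctable} if there are representations $\rho_\nu:G\to U(k_\nu)$ with $\|\pi_\nu(g)-\rho_\nu(g)\|\to0$ for all $g$. The group is {\em matricially stable} if all of its asymptotic representations are correctable.

Voiculescu showed that $\Z^2$ is not matricially stable ([Vo]). The obstruction is the {\em winding number} of two nearly commuting unitaries ([Ka], [EL]),
$$\omega(a,b)=\frac1{2\pi i}\operatorname{Tr}\log(aba^*b^*).$$
Dadarlat proved, for a large class of groups, that any rational cohomology in positive even degree is an obstruction ([Da]). Much less is known in the other direction. Eilers, Shulman and S\o rensen treated virtually free groups, wallpaper groups and certain Baumslag--Solitar groups ([ESS]), but the groups
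$$BS(1,n)=\langle a,t\mid t^{-1}at=a^n\rangle,\qquad |n|\ge2,$$
were left undecided. We settle this question within the following family.

\st{Definition 0.1} Let $A$ be a nonsingular $d\times d$ integer matrix. We call $A$ {\em hyperbolic} if it has no eigenvalue of modulus one, and we put
$$G_A=\langle\,\Z^d,\ t\mid t^{-1}xt=Ax\ \text{ for }x\in\Z^d\,\rangle .$$

\medskip
For $d=1$ the hyperbolic matrices give the groups above. For $d=2$ and $\det A=\pm1$ they give the fundamental groups of the torus bundles with Sol geometry. Here is our main result.

\st{Theorem 0.2} If $d\le2$ and $A$ is hyperbolic, then the following are equivalent.
\begin{enumerate}
\item $G_A$ is matricially stable.
\item $H^2(G_A;\mathbb Q)=0$.
\item $d=1$ or $\det A\ne1$.
\end{enumerate}
In the remaining case, an asymptotic representation is correctable if and only if $\omega(\pi_\nu(e_1),\pi_\nu(e_2))=0$ for all large $\nu$.

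\medskip
The closest earlier result known to us is Willett's ([Wi]). For several classes of low dimensional groups, including certain Baumslag--Solitar and three-manifold groups, he corrects unobstructed approximate representations after adding an auxiliary representation. Theorem 0.2 adds nothing. Stability of $BS(1,n)$ and of the lamplighter groups is also known for permutations and for the normalized Hilbert--Schmidt norm ([BLT], [LL], [LV]). Those metrics ignore a part of small relative size, which the operator norm does not.

The implications $(1)\Rightarrow(3)\Leftrightarrow(2)$ are short, and the work lies in $(3)\Rightarrow(1)$. Our method comes from Brown's theorem on AF embeddings of crossed products by $\Z$ (Lemma 2.7 and Proposition 2.8 in [Br], which build on [HO] and [EK]). There, equality in $K_0$ provides a unitary which makes an embedding covariant, and Rohlin towers trade this unitary for one close to the identity. Brown obtains the towers by tensoring with a UHF algebra. Since we may not change the size of our matrices, we find the towers inside the approximate representation itself.

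Section 1 fixes notation and records two perturbation lemmas.

Section 2 contains the tower argument. If a matrix with integer spectrum nearly commutes with its first $K$ conjugates under a unitary, then a small change of the unitary makes all of the conjugates commute.

Section 3 produces such a matrix from an asymptotic representation of $G_A$ and proves Theorem 0.2.

Section 4 shows that the lamplighter groups are matricially stable and decides the question for every Baumslag--Solitar group.

Section 5 shows that the cost of correcting an error $\delta$ in $BS(1,n)$ is $1/\log(1/\delta)$, up to an iterated logarithm.

\sect{Section 1: Preliminaries}

A {\em partition} is a finite family of projections, some possibly zero, with sum $1$. An {\em $m$-label} is a self-adjoint matrix with spectrum in $\{1,\dots,m\}$. Its spectral projections are fixed polynomials in it. We write $\log^*x$ for the least $k\ge1$ such that $k$ applications of $\log_2$ take $x$ to a number $\le1$. The value of a constant $C$ may change from line to line.

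The winding number is an integer valued continuous function on pairs of unitaries with $\|ab-ba\|<2$, and it is invariant under conjugation. Since $\operatorname{Tr}\log$ is additive on products of unitaries near $1$, the usual commutator identities give the first fact below.

\st{Fact 1.1} {\em If $(\pi_\nu)$ is an asymptotic representation of $\Z^2$ and $x,y\in\Z^2$, then $\omega(\pi_\nu(x),\pi_\nu(y))=\det(x,y)\,\omega(\pi_\nu(e_1),\pi_\nu(e_2))$ for large $\nu$. These numbers are eventually unchanged by perturbations tending to zero.}

\st{Fact 1.2} ([GL], [ELP]) {\em An asymptotic representation of $\Z^2$ is correctable if and only if $\omega(\pi_\nu(e_1),\pi_\nu(e_2))=0$ for large $\nu$.}

\st{Fact 1.3} ([CV]) {\em Consider disjoint unions of directed paths, finite or infinite, which are colored with $q$ colors so that neighbors differ. There is a rule which selects a maximal independent set, and which decides each vertex from its colored neighborhood of radius $C\log^*q$. Here $C$ is an absolute constant.}

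\medskip
(One repeatedly replaces each color by the place and value of the first binary digit in which it differs from the color of the successor. When boundedly many colors remain, vertices are selected greedily, one color at a time.)

\st{Lemma 1.4} For each $m$ there is a constant $C$ with the following property. If $s$ is an $m$-label, $u$ is unitary and $\|[s,u^{-k}su^k]\|\le\delta$ for $1\le k\le K$, then there is a unitary $u'$ with $\|u-u'\|\le C^K\delta$ and $[s,u'^{-k}su'^k]=0$ for $1\le k\le K$.

\st{Proof} Put $s_k=u^{-k}su^k$. We construct commuting labels $s_0'=s,s_1',\dots,s_K'$ and write $\eta_k=\|s_k-s_k'\|$. Given $s_j'$ for $j<k$, let $E_j(y)=\sum pyp$, the sum being over the minimal spectral projections of $s_j'$. The $E_j$ are commuting contractions, and $\|E_j(y)-y\|\le C\|[s_j',y]\|$. Obtain $s_k'$ from $E_0\cdots E_{k-1}(s_k)$ by rounding each eigenvalue to a nearest point of $\{1,\dots,m\}$. Then $\eta_k\le C\sum_{j<k}(\delta+\eta_j)$, and hence $\eta_k\le C^k\delta$.

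For $w\in\{1,\dots,m\}^K$ let $e_w$ and $f_w$ be the joint spectral projections of $(u^*s_k'u)_{0\le k<K}$ and $(s_{k+1}')_{0\le k<K}$. The matrix $y=\sum_we_wf_w$ satisfies $e_wy=yf_w$ and $\|y-1\|\le C^K\delta$. If $\|y-1\|<1/2$, let $v$ be the unitary in its polar decomposition and put $u'=uv$. Then $\|v-1\|\le2\|y-1\|$ and $u'^*s_k'u'=s_{k+1}'$, as required. Otherwise $u'=1$ will do, after enlarging $C$. $\Box$

\medskip
The next lemma is the classical shadowing argument for a hyperbolic linear map.

\st{Lemma 1.5} Let $A$ be hyperbolic, let $D$ be a unital abelian C$^*$-algebra of matrices, and let $u$ be a unitary with $u^*Du=D$. Suppose that $b:\Z^d\to U(D)$ is a homomorphism with $\|u^*b(e_j)u-b(Ae_j)\|\le\epsilon<1$ for all $j$. Then there is a homomorphism $b':\Z^d\to U(D)$ with $u^*b'(x)u=b'(Ax)$ and $\|b'(e_j)-b(e_j)\|\le C\epsilon$, where $C$ depends only on $A$.

\st{Proof} Let $\alpha(y)=u^*yu$. There is a linear map $g:\mathbb R^d\to D_{sa}$ with $\|g(e_j)\|\le2\epsilon$ and $\alpha(b(x))=b(Ax)e^{ig(x)}$ for $x\in\Z^d$. Define $h$ on the expanding and contracting subspaces of $A$, respectively, by
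$$h=\sum_{k\ge0}\alpha^kgA^{-k-1},\qquad h=-\sum_{k\ge0}\alpha^{-k-1}gA^k .$$
Then $\|h\|\le C\epsilon$ and $hA-\alpha h=g$. Take $b'(x)=b(x)e^{ih(x)}$. $\Box$

\sect{Section 2: Rohlin Towers}

We begin with the form of the stabilization lemma (Lemma 2.7 in [Br]) that we need. For a single tower it amounts to Berg's gradual exchange ([Be]), a technique which is also central to [Pi].

\st{Lemma 2.1} Let $u$ be unitary, and let $e$ be a projection such that the $u^keu^{-k}$, $0\le k\le N$, are mutually orthogonal. Let $z=eze+1-e$ be a unitary which commutes with $u^{-k}su^k$ for $0\le k<N$. Then there is a unitary $v$ commuting with $s$ such that $\|v(zu)v^*-u\|\le\pi/N$.

\st{Proof} Write $z=e^{ih}$, where $h=ehe$ is a self-adjoint function of $z$ with $\|h\|\le\pi$. The matrices $h_k=u^khu^{-k}$, $0\le k\le N$, are mutually orthogonal, and those with $k<N$ commute with $s$. Put $v=\exp(-i\sum_{k=0}^{N-1}(1-k/N)h_k)$. Then
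$$vzuv^*=v\,e^{ih_0}\,(uv^*u^*)\,u=\exp\Big(\frac iN\sum_{k=1}^Nh_k\Big)u.\qquad\Box$$

The base $e$ of our tower will come from a set of markers in the full shift. Markers cannot be spread evenly along a periodic sequence, so periodic stretches need separate treatment.

Fix $\Sigma=\{1,\dots,m\}$ and $N=2^\ell-1$ with $\ell\ge1$. The {\em word at $j$} of $x\in\Sigma^\Z$ is $x_j\cdots x_{j+3N-1}$. Let $P$ be the set of words of length $3N$ which have a period $\le N$, and call $j$ {\em regular} if the word at $j$ is in $P$. By the Fine--Wilf theorem, two sequences with periods $\le N$ are equal if they agree in $2N$ consecutive places. So $P$ may be identified with the set of sequences having a period $\le N$. The shift induces a permutation $\theta$ of $P$, with orbits of length $\le N$. If $j$ and $j+1$ are regular and $c$ is the word at $j$, then $\theta c$ is the word at $j+1$. Choose one {\em distinguished} word in each orbit of $\theta$.

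A set $M\subset\Z$ divides $\Z$ into {\em gaps} $[j,j')$, where $j<j'$ are consecutive in $M\cup\{\pm\infty\}$. The following is a quantitative variant of Krieger's marker lemma ([Kri]). Applying Fact 1.3 on successive scales is a familiar device in string algorithms, where it is called locally consistent parsing. We recall that efficient markers are also used by Dogon and Vidick in their work on Hilbert--Schmidt stability of the lamplighter group.

\st{Lemma 2.2} There is a shift equivariant rule which assigns a set $M\subset\Z$ to each $x\in\Sigma^\Z$ and declares each gap of $M$ either {\em ordinary} or {\em periodic}, so that the following hold.
\begin{enumerate}
\item[a)] Distinct points of $M$ differ by more than $N$.
\item[b)] Ordinary gaps have length at most $10N$.
\item[c)] If $[j,j')$ is a periodic gap, then all integers in $[j,j']$ are regular, and the words at its finite endpoints are distinguished.
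\item[d)] Whether $j\in M$, and the kind of gap containing $j$, depend only on the $x_i$ with $|i-j|\le R$. Here $R\le CN\log^*N$, and $C$ depends only on $m$.
\end{enumerate}

\st{Proof} Let $M_0$ be the set of irregular positions, each colored by its word. If $0<j'-j\le N$ and the words at $j$ and $j'$ agree, then $j$ is regular. So distinct points of $M_0$ within distance $N$ have different colors.

Suppose that $i<\ell$ and that distinct points of $M_i\subset M_0$ differ by at least $2^i$. Join consecutive points of $M_i$ when they differ by less than $2^{i+1}$, and let $M_{i+1}$ be the maximal independent set given by Fact 1.3. Its points differ by at least $2^{i+1}$, and every point of $M_i$ is within $2^{i+1}$ of it. Thus $M_\ell$ satisfies a), and every irregular position is within $\sum_{i<\ell}2^{i+1}=2N$ of $M_\ell$. There are at most $m^{3N}$ colors, so membership in $M_\ell$ is decided within distance $CN\log^*N$.

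Now let $[i,i')$ be a gap of $M_\ell$ of length greater than $10N$. All positions strictly between $i+2N$ and $i'-2N$ are regular. Let $j$ be the first of these with a distinguished word, and $j'$ the last. (If $i$ or $i'$ is infinite, put $j=i$ or $j'=i'$.) Then $j\le i+3N$ and $j'\ge i'-3N$. Add $j$ and $j'$, when finite, to $M_\ell$, and declare $[j,j')$ periodic. Doing this in every such gap gives $M$, and all other gaps of $M$ are declared ordinary. This step increases the radius of the rule by a fixed multiple of $N$, and a)--d) follow. $\Box$

\medskip
All of our stability results depend on the next proposition.

\st{Proposition 2.3} For each $m$ there is a constant $C$ with the following property. If $s$ is an $m$-label, $u$ is unitary and $\|[s,u^{-k}su^k]\|\le\delta$ for $1\le k\le K$, then there is a unitary $u'$ such that the matrices $u'^{-k}su'^k$, $k\in\Z$, all commute and
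$$\|u-u'\|\le C\,\frac{\log^*K}{K}+C^K\delta .$$

\st{Proof} By Lemma 1.4 we may assume that $\delta=0$. It suffices to achieve $\|u-u'\|\le\pi/N$ whenever $N=2^\ell-1$ satisfies $R+20N\le K/2$. Indeed, for large $K$ there is such an $N\ge K/(C\log^*K)$, and for bounded $K$ we may take $u'=1$.

The matrices $s_k=u^{-k}su^k$, $|k|\le K/2$, commute. Letting $s_k$ represent the coordinate $x_k$, we obtain a joint spectral projection $[Y]$ for every set $Y\subset\Sigma^\Z$ which is determined by these coordinates. If $\sigma$ is the left shift, and both $Y$ and $\sigma Y$ are so determined, then $u[Y]u^*=[\sigma Y]$. Our choice of $N$ ensures that this applies to all sets below. Put $e=[0\in M]$. By a), the projections $u^keu^{-k}=[-k\in M]$, $0\le k\le N$, are mutually orthogonal.

We now decompose the underlying space $H$ according to the gap containing $0$. The {\em type} of an ordinary gap $[j,j')$ is the word $\gamma=x_j\cdots x_{j'+3N-1}$. Put $l(\gamma)=j'-j$, and let $i(\gamma)$ and $f(\gamma)$ be the first and last $3N$ letters of $\gamma$. Let $H_\gamma$ be the range of
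$$[\,0\text{ is the left end of an ordinary gap of type }\gamma\,],$$
and for $c\in P$ let $B_c$ be the range of
$$[\,0\text{ lies in a periodic gap and the word at $0$ is }c\,].$$
Then
$$H=\bigoplus_\gamma\bigoplus_{k=0}^{l(\gamma)-1}u^kH_\gamma\ \oplus\ \bigoplus_{c\in P}B_c,$$
and $s$ is a scalar on each summand.

If $0\notin M$, then $-1$ and $0$ lie in the same gap. So c) gives
$$(1-e)B_c=(1-e)uB_{\theta^{-1}c}.$$
Put $E_c^+=eB_c$ and $E_c^-=euB_{\theta^{-1}c}$. Summing dimensions over an orbit of $\theta$, we find that $\sum\dim E_c^+=\sum\dim E_c^-$ on that orbit. By c), both spaces are zero unless $c$ is distinguished. Hence
$$\dim E_c^+=\dim E_c^-\qquad\text{for every }c\in P.$$

For any word $c$ of length $3N$, let $E_c$ be the range of $[\,0\in M$ and the word at $0$ is $c\,]$, and put $E_c^\pm=0$ if $c\notin P$. Sorting first by the gap which ends at $0$, and then by the gap which starts at $0$, we get
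$$E_c=\bigoplus_{f(\gamma)=c}u^{l(\gamma)}H_\gamma\ \oplus\ E_c^-=\bigoplus_{i(\gamma)=c}H_\gamma\ \oplus\ E_c^+.$$
Choose an orthonormal basis of each $H_\gamma$ and carry it to $u^kH_\gamma$ by $u^k$, for $0\le k\le l(\gamma)$. The equality of dimensions gives a unitary of $E_c$ which maps $E_c^-$ onto $E_c^+$, and which maps the basis vectors in the first decomposition bijectively to those in the second. Let $z$ be the direct sum of these unitaries and the identity on $(1-e)H$.

The unitary $zu$ permutes the basis vectors of the spaces $u^kH_\gamma$, $0\le k<l(\gamma)$, and it maps $B_c$ onto $B_{\theta c}$. It therefore normalizes an abelian algebra containing $s$, so the conjugates of $s$ by its powers all commute. For $0\le k<N$ the matrix $s_k$ commutes with $e$ and is a scalar on each $E_c$. Hence it commutes with $z$. Take $v$ from Lemma 2.1 and put $u'=vzuv^*$. $\Box$

\sect{Section 3: Characterizing Matricial Stability}

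In this section $d\le2$ and $A$ is hyperbolic. We regard $x\in\Z^d$ as a character of $\T^d$ and define the covering map $\varphi:\T^d\to\T^d$ by $x\circ\varphi=Ax$. Since $A$ is hyperbolic, $\varphi$ has finitely many points of each period.

A representation of $\Z^d$ gives a label once $\T^d$ is cut into small pieces. The difficulty is that the characteristic functions of the pieces are discontinuous, so the label need not nearly commute with its conjugates. We will confine this failure to finitely many points and then repair it. The first step is a general position argument of the kind used for zero dimensional covers in dynamics ([Ku]).

\st{Lemma 3.1} For each $\epsilon>0$ there are points $t_1,\dots,t_m\in\T^d$ with the following property. For every $K$ there are closed sets $F_1,\dots,F_m$ covering $\T^d$, with $F_i$ in the $\epsilon$-ball about $t_i$, such that $\Gamma=\bigcup_{i\ne j}F_i\cap F_j$ satisfies
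\begin{enumerate}
\item[a)] $\Gamma\cap\varphi^{-k}\Gamma$ is finite for $0<k\le K$;
\item[b)] $\Gamma\cap\varphi^{-k}\Gamma\cap\varphi^{-l}\Gamma=\emptyset$ for $0<k<l\le2K$.
\end{enumerate}

\st{Proof} Choose points $t_i$ and smooth real functions $g_i$ so that the sets $\{g_i>0\}$ cover $\T^d$ and $\{g_i\ge0\}$ lies in the open $\epsilon$-ball about $t_i$. Given $K$, add small constants so that no $g_i$ vanishes at a point of period $\le2K$. These conditions survive small perturbations. We perturb the $g_i$ independently, within a finite dimensional space of smooth functions which interpolates arbitrary values at any three points.

At a zero of $w\mapsto(g_h(w),g_i(\varphi^kw),g_j(\varphi^lw))$ the points $w,\varphi^kw,\varphi^lw$ are distinct, since none has period $\le2K$. So at its zeros this map is a submersion in the parameters. By parametric transversality, $0$ is a regular value for almost every perturbation. Since $d<3$, there are then no zeros. In the same way, the zero set of $(g_h,g_i\circ\varphi^k)$ is almost always empty or a compact manifold of dimension zero. Fix a perturbation which works for all indices, and put $F_i=\{g_i\ge0\text{ and }g_j\le0\text{ for }j<i\}$. Then $\Gamma\subset\bigcup_i\{g_i=0\}$. $\Box$

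\medskip
Let $\Q=\prod M_{k_\nu}/\bigoplus M_{k_\nu}$. Unitaries and partitions in $\Q$ lift to sequences of unitaries and partitions. We need a variant of the lifting of projections modulo an ideal of real rank zero (cf.\ [BP]).

\st{Lemma 3.2} Let $B\subset\Q$ be a C$^*$-subalgebra. Let $I$ be a finite sum of mutually orthogonal ideals $I_j$ of $B$, each of which is hereditary in $\Q$. If $p\in B$ is a positive contraction with $p-p^2\in I$, then $p+I$ contains a projection which lies in the hereditary subalgebra of $\Q$ generated by $p$.

\st{Proof} For $f\in C_0(0,1)$ let $\lambda_j(f)$ be the component of $f(p)\in I$ in $I_j$. Since unitaries lift, $\lambda_j$ lifts to a sequence of representations of $C_0(0,1)$. It therefore extends to a $*$-homomorphism from the bounded Borel functions on $(0,1)$ into $\Q$.

Put $r(t)=1_{[1/2,1)}(t)-t$ and $y_j=\lambda_j(r)$. The function $|r|(t)=\min(t,1-t)$ is in $C_0(0,1)$. So $|y_j|\in I_j$ and $|y_j|\le p$. Hence $y_j$ belongs both to $I_j$ and to the hereditary subalgebra generated by $p$. Factoring $|r|^{1/2}$ out of $r$ shows that $py_j=y_jp=\lambda_j(tr)$. Thus $q=p+\sum y_j$ satisfies
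$$q^2-q=\sum_j\lambda_j\big((t+r)^2-(t+r)\big)=0.\qquad\Box$$

\st{Proposition 3.3} An asymptotic representation of $G_A$ is correctable if its restriction to $\Z^d$ is correctable.

\st{Proof} We may assume that each $\pi_\nu$ restricts to a representation of $\Z^d$. Functional calculus then gives a $*$-homomorphism $\pi$ from the bounded Borel functions on $\T^d$ into $\Q$. Let $u\in\Q$ be the class of $(\pi_\nu(t))$, and put $\alpha(y)=u^*yu$. For {\em continuous} $f$ we have $\alpha(\pi(f))=\pi(f\circ\varphi)$.

Fix a small $\epsilon>0$ and take $t_1,\dots,t_m$ from Lemma 3.1. Choose $K$ so that the term $C\log^*K/K$ in Proposition 2.3 is less than $\epsilon$. Then take $F_i$ and $\Gamma$ from Lemma 3.1.

\smallskip
{\em Supports.} The algebras $C_j=\alpha^j\pi(C(\T^d))$ increase as $j$ decreases. Let
$$X=\{(w_j)_{j\in\Z}:w_j\in\T^d,\ w_{j+1}=\varphi(w_j)\}.$$
There is a $*$-homomorphism $\Pi:C(X)\to\Q$ which takes $f(w_j)$ to $\alpha^j\pi(f)$. For closed $Y\subset X$ let $\Q(Y)$ be the hereditary subalgebra of elements annihilated on both sides by $\Pi(C_0(X\setminus Y))$. Disjoint sets give orthogonal subalgebras. For closed $F\subset\T^d$ put $F^{(j)}=\{w\in X:w_j\in F\}$. Applying $\alpha$ raises these superscripts by one. By Lemma 3.1 b),
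\begin{equation}\label{triple}
\Gamma^{(h)}\cap\Gamma^{(i)}\cap\Gamma^{(j)}=\emptyset\qquad\text{if }h<i<j\le h+2K.
\end{equation}
Put $B_L=\Q\cap C_{-L}'$, so that $\alpha(B_L)=B_{L-1}$. If $Y$ is defined by conditions on the $w_j$ with $j\ge-L$, then $B_L\cap\Q(Y)$ is an ideal of $B_L$.

A {\em cut of depth} $L\ge0$ is a partition $p=(p_1,\dots,p_m)$ in $B_L$ with $p_i\in\Q(F_i^{(0)})$. Cuts of every depth exist. Indeed, divide $\T^d$ into Borel sets $E_i\subset F_i$ and take $p_i=\alpha^{-L}\pi(1_{E_i}\circ\varphi^L)$.

If $f\in C(\T^d)$ vanishes on $\Gamma$, then $f1_{F_i}$ is continuous and vanishes on every other $F_j$. So every cut satisfies
\begin{equation}\label{off}
p_i\pi(f)=\pi(f)p_i=\pi(f1_{F_i}).
\end{equation}
This has the following consequence.

\smallskip
$(*)$ {\em If $y\in\Q(Y)$ commutes with $C_l$ and $Y\cap\Gamma^{(l)}=\emptyset$, then $y$ commutes with $\alpha^l(p)$ for every cut $p$.}

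\smallskip\noindent
To see this, choose $f$ vanishing on $\Gamma$ with $f(w_l)=1$ on $Y$. Then $\alpha^l\pi(f)$ is a unit for $y$, and (\ref{off}) applies.

\smallskip
{\em Claim.} Let $1\le k\le K$ and $L\ge2K$. If a cut $p$ of depth $L$ commutes with $\alpha^l(p)$ for $0<l<k$, then there is a cut $\tilde p$ of depth $L-k$ which commutes with $\alpha^l(\tilde p)$ for $0<l\le k$.

\smallskip
Put $B=B_{L-k}$ and $p'=\alpha^k(p)$. Both $p$ and $p'$ lie in $B$. The ideals
$$I=B\cap\Q(\Gamma^{(0)}\cap\Gamma^{(k)}),\qquad I'=B\cap\Q(\Gamma^{(-k)}\cap\Gamma^{(0)})$$
of $B$ are orthogonal by (\ref{triple}). By (\ref{off}), the commutator $[p_i,p_j']$ is annihilated by $\pi(f)$ and by $\alpha^k\pi(f)$ whenever $f\in C(\T^d)$ vanishes on $\Gamma$. So it lies in $I$.

Now $\Gamma^{(0)}\cap\Gamma^{(k)}=Z^{(k-L)}$, where $Z=\varphi^{-(L-k)}(\Gamma\cap\varphi^{-k}\Gamma)$ is finite. For $\zeta\in Z$ put $I_\zeta=\Q(\{\zeta\}^{(k-L)})$. The algebra $C_{k-L}$ acts on $I_\zeta$ by scalars, so $I_\zeta$ is an ideal of $B$, and it is hereditary in $\Q$. A partition of unity on $\T^d$ shows that $I=\bigoplus_\zeta I_\zeta$. Thus Lemma 3.2 applies.

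Go through the pairs $(i,j)$ in some order. If $r$ is the sum of the projections found so far, apply Lemma 3.2 to $(1-r)p_ip_j'p_i(1-r)$. This gives mutually orthogonal projections
$$q_{ij}\in B\cap\Q(F_i^{(0)})\cap\Q(F_j^{(k)}),\qquad q_{ij}\equiv p_ip_j'\pmod I.$$
The remainder $1-\sum q_{ij}$ is a sum of projections, one in each $I_\zeta$. Add the one in $I_\zeta$ to some $q_{ij}$ with $\varphi^{L-k}(\zeta)\in F_i$ and $\varphi^L(\zeta)\in F_j$. The displayed properties persist, and now $\sum q_{ij}=1$. So $q_i=\sum_jq_{ij}$ and $q_j'=\sum_iq_{ij}$ form commuting partitions, and both $q$ and $\alpha^{-k}(q')$ are cuts. Put
$$y_i=q_i-p_i\in I,\qquad y_i'=\alpha^{-k}(q_i')-p_i\in I',\qquad \tilde p_i=p_i+y_i+y_i'.$$
The family $\tilde p$ is a partition modulo $I$ and modulo $I'$. Since $I\cap I'=0$, it is a partition, and hence a cut of depth $L-k$.

Let $0<l<k$. By (\ref{triple}) and $(*)$, the elements $y_i,y_i'$ commute with $\alpha^l(\tilde p)$. The elements $\alpha^l(y_j),\alpha^l(y_j')$ lie in $B_0$, so for the same reason they commute with $p$. Hence $[\tilde p_i,\alpha^l(\tilde p_j)]=[p_i,\alpha^l(p_j)]=0$. Similarly $y_i'$ commutes with $\alpha^k(\tilde p)$, and $\alpha^k(y_j)$ commutes with $q$. Hence $[\tilde p_i,\alpha^k(\tilde p_j)]=[q_i,q_j']=0$. This proves the claim.

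\smallskip
{\em Conclusion.} Start with a cut of depth $K^2+2K$ and apply the claim $K$ times. We obtain a cut $p$ which commutes with $\alpha^k(p)$ for $1\le k\le K$. Lift it to partitions $p^\nu$, and put
$$s_\nu=\sum_ii\,p_i^\nu,\qquad b_\nu(x)=\sum_ix(t_i)\,p_i^\nu\quad(x\in\Z^d).$$
Since $p_i$ commutes with $C_0$ and lies in $\Q(F_i^{(0)})$, we have
$$\limsup_\nu\|b_\nu(x)-\pi_\nu(x)\|\le\max_i\sup_{w\in F_i}|x(w)-x(t_i)|\le C_x\epsilon .$$
For large $\nu$, Proposition 2.3 gives a unitary within $\epsilon$ of $\pi_\nu(t)$ which normalizes an abelian algebra containing $s_\nu$, and hence containing $b_\nu(\Z^d)$. Lemma 1.5 now gives a representation of $G_A$ within $C\epsilon$ of $\pi_\nu$ on $e_1,\dots,e_d,t$. This last constant depends only on $A$, and $\epsilon$ was arbitrary. $\Box$

\st{Proof of Theorem 0.2}

$(2)\Leftrightarrow(3)$ The matrix $A-1$ is invertible over $\mathbb Q$. So the Mayer--Vietoris sequence of the HNN extension identifies $H^2(G_A;\mathbb Q)$ with the subspace of $H^2(\Z^d;\mathbb Q)$ fixed by $A$. The latter group is zero if $d=1$. If $d=2$ it is $\mathbb Q$, and $A$ acts by $\det A$.

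$(3)\Rightarrow(1)$ For $d=1$ this is Proposition 3.3, because $\Z$ is free. Let $d=2$ and put $\omega_\nu=\omega(\pi_\nu(e_1),\pi_\nu(e_2))$. Conjugating by $\pi_\nu(t)$ and using Fact 1.1 gives $\omega_\nu=(\det A)\omega_\nu$ for large $\nu$. So $\omega_\nu=0$, and Fact 1.2 and Proposition 3.3 apply. The same two results give the last assertion of the theorem.

$(1)\Rightarrow(3)$ Suppose that $d=2$ and $\det A=1$. Let $a,b$ be Voiculescu's unitaries of size $\nu$. They satisfy $a^\nu=b^\nu=1$ and $ab=e^{2\pi i/\nu}ba$, and these relations present $M_\nu$. After multiplication by scalars within $\pi/\nu$ of $1$, the unitaries $a^{A_{11}}b^{A_{21}}$ and $a^{A_{12}}b^{A_{22}}$ satisfy the same relations. So they become $u^*au$ and $u^*bu$ for some unitary $u$. The triples $(a,b,u)$ define an asymptotic representation of $G_A$ with winding number $1$, which is not correctable. $\Box$

\st{Remark 3.4} The hypothesis $d\le2$ is used in Lemma 3.1. In higher rank the boundaries cross along sets of positive dimension, and Lemma 3.2 no longer applies. We make no claim in that case.

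\sect{Section 4: Applications}

Our first application uses only Section 2.

\st{Theorem 4.1} If $F$ is a finite abelian group, then the lamplighter group $F\wr\Z$ is matricially stable.

\st{Proof} This group is generated by $F$ and $t$, subject to the relations that the subgroups $t^{-k}Ft^k$ commute. Since partitions lift from $\Q$, we may assume that $\pi_\nu$ restricts to a representation of $F$. Number the characters of $F$ by $1,\dots,m$, and let $s_\nu$ be the label which equals $i$ on the $i$th isotypic subspace. It is a fixed linear combination of the $\pi_\nu(f)$, $f\in F$. So it asymptotically commutes with its conjugate by $\pi_\nu(t)^k$, for each $k$. By Proposition 2.3 we obtain representations of $F\wr\Z$ by moving $\pi_\nu(t)$ a distance at most $C\log^*K/K+o(1)$. Since $K$ is arbitrary, we are done. $\Box$

\medskip
The case $\det A=\pm1$ of Theorem 0.2 reads as follows.

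\st{Corollary 4.2} The fundamental group of a $\T^2$-bundle over the circle with hyperbolic monodromy is matricially stable if and only if the total space is not orientable.

\medskip
We can also decide the question for all of the groups $BS(m,n)=\langle a,t\mid t^{-1}a^mt=a^n\rangle$, where $mn\ne0$. The negative cases are partly in [ESS], and we include arguments for them.

\st{Theorem 4.3} $BS(m,n)$ is matricially stable if and only if $\min(|m|,|n|)=1$ and $m\ne n$; that is, if and only if it is solvable and not abelian.

\st{Proof} If $\min(|m|,|n|)=1$ and $m\ne n$, we may assume that $m=1$. The Klein bottle group $BS(1,-1)$ is matricially stable ([ELP], [ESS]), and the other cases are in Theorem 0.2.

If $m=n$, Voiculescu's unitaries give an asymptotic representation in which $a^n$ and $t$ have nonzero winding number. These elements commute in the group, so it is not correctable.

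Suppose that $|m|,|n|\ge2$ and $|m|\ne|n|$. The group is not residually finite ([Me]). By Malcev's theorem, some $g\ne1$ is then killed by every finite dimensional representation. But the group is residually solvable ([Kro]), and the C$^*$-algebra of a countable amenable group is quasidiagonal ([TWW]). So there is an asymptotic representation with $\pi_\nu(g)\not\to1$.

There remains the case $m=-n$, with $n\ge2$. By [Ch] there are self-adjoint contractions $x_\nu$ and contractions $y_\nu$ with $\|[x_\nu,y_\nu]\|\to0$ which stay a fixed distance from all commuting pairs. We drop the index. Put $c=\exp(i(x+\pi/2)/n)$ and $b=c\oplus e^{2\pi i/n}c$. Let $w$ be the Halmos $2\times2$ unitary dilation of $y$. It asymptotically commutes with $b^n$, so
$$a=\begin{pmatrix}b&0\\0&b^*\end{pmatrix},\qquad t=\begin{pmatrix}0&w\\1&0\end{pmatrix}$$
define an asymptotic representation. The spectra of the four diagonal blocks of $a$ lie in fixed disjoint closed arcs. Let $p$ be the projection onto the first block.

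Suppose that $(a',t')$ is a correction. Then $a'$ has a spectral projection asymptotic to $p$, and after conjugation by unitaries tending to $1$ we may assume that it equals $p$. Since $a'^n$ commutes with $t'^2$, the matrices $a'^np$ and $pt'^2p$ commute. They are asymptotic to $e^{i(x+\pi/2)}$ and $y$. Taking the logarithm of the first gives a contradiction. $\Box$

\sect{Section 5: The Rate of Stability}

For $d=1$ there are no crossings to repair, and the argument can be made quantitative. In this section $|n|\ge2$ is fixed, and constants depend only on $n$.

\st{Definition 5.1} Let $\Delta(\delta)$ be the least $\epsilon$ with the following property. Whenever unitary matrices of any size satisfy $\|u^*au-a^n\|\le\delta$, there are unitaries $a',u'$ within $\epsilon$ of $a,u$ such that $u'^*a'u'=a'^n$.

\st{Theorem 5.2} There are constants $c,C>0$ such that, for all small $\delta>0$,
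$$\frac{c}{\log(1/\delta)}\ \le\ \Delta(\delta)\ \le\ \frac{C\log^*(1/\delta)}{\log(1/\delta)}.$$

\st{Proof} We start with the upper bound. Put $\alpha(y)=u^*yu$ and fix $K\ge1$. Write $y\approx y'$ if $\|y-y'\|\le C^K\delta$. Fourier series show that, for smooth $f$ on $\T$ and unitaries $v,v'$,
$$\|f(v)-f(v')\|\le C\|f\|_{C^2}\|v-v'\|,\qquad\|[f(v),y]\|\le C\|f\|_{C^2}\|[v,y]\|.$$
By induction, $\|\alpha^k(a)-a^{n^k}\|\le|n|^k\delta$. Put $a_0=\alpha^{-K}(a)^{n^K}$ and $a_k=\alpha^k(a_0)$. Then $a_0\approx a$, and $a_k\approx a_0^{n^k}$ for $1\le k\le K$. Moreover $a_0\approx\alpha^{k-K}(a)^{n^{K-k}}$, and the right side commutes with $a_k$. Hence $[a_0,g(a_k)]\approx0$ for every function $g$ with $|g|\le C$, continuous or not.

Fix $r$ with $4\pi|n|^{-r}\le1/(|n|+1)$. Let $\Lambda$ be the group of $|n|^{r-1}$th roots of unity, and let $\Gamma$ be the set of $|n|^r$th roots of unity outside $\Lambda$. If $z\in\Gamma$ and $k\ge1$, then $z^{n^k}\in\Lambda$. The set $\Gamma$ divides $\T$ into $m$ half-open arcs of length at most $1/(|n|+1)$. Let $\chi(z)$ be the number of the arc containing $z$, and write $z=\beta(z)e^{i\vartheta(z)}$, where $\beta(z)$ is the initial point of that arc and $0\le\vartheta\le1/(|n|+1)$.

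We claim that $[f(a_0),f(a_k)]\approx0$ for $f\in\{\chi,\vartheta\}$ and $1\le k\le K$. Choose smooth functions $\psi,\psi'$ with $\psi=1$ near $\Gamma$, $\psi'\psi=\psi$, and $\psi'=0$ near $\Lambda$. The function $f(1-\psi)$ is smooth, so its value at $a_k$ is approximately a function of $a_0$. It remains to consider $y=(f\psi)(a_k)$. The function $F(z)=f(z)\psi'(z^{n^k})$ is smooth, with $\|F\|_{C^2}\le Cn^{2k}$. Therefore
$$f(a_0)y=f(a_0)\psi'(a_k)y\approx F(a_0)y\approx yF(a_0)\approx yf(a_0),$$
which proves the claim.

Apply Proposition 2.3 to $s=\chi(a_0)$. It gives a unitary $u'$ which normalizes an abelian algebra $D$ containing $s$, with
$$\|u-u'\|\le\epsilon:=C\log^*K/K+C^K\delta.$$
Taking $K$ to be the integer part of a small multiple of $\log(1/\delta)$, we have $\epsilon\le C\log^*(1/\delta)/\log(1/\delta)$.

Put $\alpha'(y)=u'^*yu'$, $b=\beta(a_0)\in D$ and $h=\vartheta(a_0)$. Since $a_0=be^{ih}$, $a_1\approx a_0^n$ and $[h,\alpha(h)]\approx0$, we get
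$$b^{-n}\alpha(b)\approx e^{inh}e^{-i\alpha(h)}\approx e^{i(nh-\alpha(h))}.$$
So $b^{-n}\alpha'(b)\in D$ is within $C\epsilon$ of $e^{i(n-\alpha')h}$, where $\|(n-\alpha')h\|\le1$. Apply a smooth real function which equals $\arg$ on $\{|\arg z|\le2\}$. For small $\delta$ this gives $g\in D_{sa}$ with $b^{-n}\alpha'(b)=e^{ig}$ and $\|g-(n-\alpha')h\|\le C\epsilon$. The operator $n-\alpha'$ has an inverse of norm at most $1$, which preserves $D_{sa}$. Put $h'=(n-\alpha')^{-1}g$ and $a'=be^{ih'}$. Then $\alpha'(a')=a'^n$ and $\|h'-h\|\le C\epsilon$. Hence $\|a'-a\|\le C\epsilon$.

\smallskip
For the lower bound, let $k$ be large and put $j=n(n+1)\ge2$ and $q=2j|n|^k+1$. On $\ell^2(\Z/q)$ define $a\xi_l=e^{2\pi il/q}\xi_l$ and $v\xi_l=\xi_{nl}$, so that $v^*av=a^n$. Let $w$ rotate the plane $W$ spanned by $\xi_1,\xi_j$ through the angle $\pi/4$ and fix $W^\perp$. Then $u=wv$ satisfies
$$\|u^*au-a^n\|\le4\pi j/q\le2\pi|n|^{-k}.$$

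For $1\le l\le k$ the integers $n^l$ and $jn^l$ lie in $(-q/2,q/2)$ and differ from $1$ and $j$. So $\xi_1,\xi_j$ are eigenvectors of $u^{-k}au^k$, with eigenvalues close to $e^{\pm\pi i/j}$ and $-1$. The inverse of $n$ modulo $q$ is $-(q-1)/n$. So $w\xi_1,w\xi_j$ are eigenvectors of $uau^*$, with eigenvalues close to $e^{-2\pi i/n}$ and $1$. Computing in $W$, we find that
$$\|[uau^*,u^{-k}au^k]\|\ge c>0.$$
This commutator vanishes for an exact solution, and it changes by at most $(4k+8)\epsilon$ when $a$ and $u$ are moved by $\epsilon$. Thus $\Delta(2\pi|n|^{-k})\ge c/(4k+8)$. Since $\Delta$ is monotone, the lower bound follows. $\Box$

\st{Remark 5.3} In particular, no power of $\delta$ bounds $\Delta(\delta)$. The factor $\log^*$ comes only from Fact 1.3, and we do not know whether it can be removed.

\sect{References}
{\small\parindent=0pt\parskip=2pt

[BLT] O. Becker, A. Lubotzky and A. Thom, {\em Stability and invariant random subgroups}, Duke Math. J. 168 (2019).

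[Be] I. D. Berg, {\em On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1975).

[BP] L. G. Brown and G. K. Pedersen, {\em C$^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991).

[Br] N. P. Brown, {\em AF embeddability of crossed products of AF algebras by the integers}, J. Funct. Anal. 160 (1998).

[Ch] M.-D. Choi, {\em Almost commuting matrices need not be nearly commuting}, Proc. Amer. Math. Soc. 102 (1988).

[CV] R. Cole and U. Vishkin, {\em Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control 70 (1986).

[Da] M. Dadarlat, {\em Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. 384 (2021).

[ELP] S. Eilers, T. A. Loring and G. K. Pedersen, {\em Morphisms of extensions of C$^*$-algebras: pushing forward the Busby invariant}, Adv. Math. 147 (1999).

[ESS] S. Eilers, T. Shulman and A. P. W. S\o rensen, {\em C$^*$-stability of discrete groups}, Adv. Math. 373 (2020).

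[EK] D. E. Evans and A. Kishimoto, {\em Trace scaling automorphisms of certain stable AF algebras}, Hokkaido Math. J. 26 (1997).

[EL] R. Exel and T. A. Loring, {\em Almost commuting unitary matrices}, Proc. Amer. Math. Soc. 106 (1989).

[GL] G. Gong and H. Lin, {\em Almost multiplicative morphisms and almost commuting matrices}, J. Operator Theory 40 (1998).

[HO] R. H. Herman and A. Ocneanu, {\em Stability for integer actions on UHF C$^*$-algebras}, J. Funct. Anal. 59 (1984).

[Ka] D. Kazhdan, {\em On $\epsilon$-representations}, Israel J. Math. 43 (1982).

[Kri] W. Krieger, {\em On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982).

[Kro] P. H. Kropholler, {\em Baumslag--Solitar groups and some other groups of cohomological dimension two}, Comment. Math. Helv. 65 (1990).

[Ku] J. Kulesza, {\em Zero-dimensional covers of finite dimensional dynamical systems}, Ergodic Theory Dynam. Systems 15 (1995).

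[LL] A. Levit and A. Lubotzky, {\em Infinitely presented permutation stable groups and invariant random subgroups of metabelian groups}, Ergodic Theory Dynam. Systems 42 (2022).

[LV] A. Levit and I. Vigdorovich, {\em Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, Math. Ann. 389 (2024).

[Me] S. Meskin, {\em Nonresidually finite one-relator groups}, Trans. Amer. Math. Soc. 164 (1972).

[Pi] M. Pimsner, {\em Embedding some transformation group C$^*$-algebras into AF-algebras}, Ergodic Theory Dynam. Systems 3 (1983).

[TWW] A. Tikuisis, S. White and W. Winter, {\em Quasidiagonality of nuclear C$^*$-algebras}, Ann. of Math. 185 (2017).

[Vo] D. Voiculescu, {\em Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) 45 (1983).

[Wi] R. Willett, {\em Conditional representation stability, classification of $*$-homomorphisms, and relative eta invariants}, preprint (2024).
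\par}

\end{document}
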